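\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\BLO}{{\rm BLO}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\vf}{\varphi}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The maximal operator from BMO to $\BLO_p$ and BMO]
{The $\BMO\to\BLO_p$ and $\BMO\to\BMO$ norms of the dyadic maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Os\c{e}kowski, Slavin, and Vasyunin found the sharp bound for the mean lower oscillation of the dyadic maximal function of a BMO function. We extend their theorem to $L^p$ oscillations. For $1\le p\le2$ we find the whole optimal decay function, and the $\BMO\to\BLO_p$ norm is $\Gamma(p+1)^{1/p}$ in every dimension. For each $p>2$ the norm is unbounded in the dimension; we compute it exactly in all sufficiently high dimensions, and with an additive error less than $1$ in the others. We also find the exact norm of the dyadic maximal operator on $\BMO(\rn)$ for every $n$: it is $1.1095\ldots$ for $n=1$, $\sqrt{91}/8$ for $n=2$, and $1.2048\ldots$ for all $n\ge3$. The upper estimates are proved on $\alpha$-trees.
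\end{abstract}
\maketitle

\section{Introduction and main results}
A maximal function of a BMO function, when finite, is again in BMO. This is a theorem of Bennett, DeVore, and Sharpley~\cite{bds}. Bennett~\cite{bennett} replaced the target with the smaller class BLO of Coifman and Rochberg~\cite{cr}; extensions to general bases can be found in~\cite{dgy,kar}. For the dyadic operator, the best $\BMO\to\BLO$ estimate was obtained by Os\c{e}kowski, Slavin, and Vasyunin~\cite{osv}. It concerns the first moment of the oscillation. Here we find sharp estimates for higher moments, as well as the best constant in the dyadic Bennett--DeVore--Sharpley theorem. We begin with notation.

Let $\mathcal D$ be the family of dyadic cubes in $\rn$. We write $\av\vf J$ for the mean of a real function $\vf$ on $J$, and $y_\pm=\max\{\pm y,0\}$. Infima of functions are essential infima. Put
$$
\|\vf\|_{\BMO^d}=\sup_{J\in\mathcal D}\big(\av{\vf^2}J-\av\vf J^2\big)^{1/2},\qquad
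\|\vf\|_{\BLO^d_p}=\sup_{J\in\mathcal D}\av{(\vf-\inf_J\vf)^p}J^{1/p}.
$$
Thus $\BLO_1^d$ is the usual dyadic BLO. The norm of $\BMO^d(Q)$ involves only the cubes $J\subset Q$. The natural and the classical dyadic maximal operators are
$$
N\vf(x)=\sup_{x\in J\in\mathcal D}\av\vf J,\qquad M\vf=N|\vf|.
$$
Operator norms are taken over the functions whose maximal function is finite almost everywhere.

Let $C_{n,p}$ be the norm of $N\colon\BMO^d(\rn)\to\BLO^d_p(\rn)$. Let $\Phi_{n,p}$ be the smallest function on $[0,\infty)$ such that
\begin{equation}\label{main}
\av{(N\vf-L)^p}Q\le\Phi_{n,p}(t/\varepsilon)\,\varepsilon^p,\qquad L=\inf_QN\vf,\quad t=L-\av\vf Q,
\end{equation}
whenever $Q\in\mathcal D$, $L<\infty$, $\varepsilon>0$, and $\|\vf\|_{\BMO^d(Q)}\le\varepsilon$. Throughout the paper,
$$
\rho=\sqrt\alpha,\qquad\tau=\frac1\rho-\rho,\qquad g_p(y)=\int_0^\infty(y+z)^pe^{-z}\,dz,
$$
where $\alpha=2^{-n}$ in the dyadic setting. The main theorem of~\cite{osv} identifies $\Phi_{n,1}$; in particular, $\Phi_{n,1}(k\tau)=2^{-nk}$ and $C_{n,1}=1$. It is the case $p=1$ of our first result.

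\begin{theorem}\label{th_blo}
Let $k\ge0$ be an integer.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $1\le p\le2$, then for every $n$ and all $0\le t<\tau$,
$$
\Phi_{n,p}(k\tau+t)=2^{-nk}\max\Big\{s^2g_p\Big(\frac1s-s-t\Big)\colon \rho\le s\le1,\ \frac1s-s\ge t\Big\}.
$$
In particular, $\Phi_{n,p}(k\tau)=2^{-nk}\,\Gamma(p+1)$ and $C_{n,p}=\Gamma(p+1)^{1/p}$.
\item If $p>2$, then there is $n_0(p)$ such that for $n\ge n_0(p)$,
$$
C_{n,p}^p=2^{-n}g_p(\tau),\qquad\Phi_{n,p}(k\tau)=2^{-nk}C_{n,p}^p.
$$
In particular, $C_{n,p}=2^{n(1/2-1/p)}+o(1)$ as $n\to\infty$.
\item If $p>2$, then for every $n$ we have $C_{n,p}>\Gamma(p+1)^{1/p}$ and
$$
0\le C_{n,p}-\tau\Big((1-2^{-n})\sum_{j\ge1}j^p2^{-nj}\Big)^{1/p}\le1-2^{-n/2}.
$$
\end{enumerate}
The same statements hold for $M$, with $t=L-\av{|\vf|}Q$ in~\eqref{main}.
\end{theorem}

For $p=2$, part (i) bounds the norm of $N$ on $\BMO^d$ by $\sqrt2$. This is not optimal. To state the exact value, define for $0<s\le1$
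\begin{gather*}
m(s)=s+s^2-s^3,\qquad c(s)=\frac{(1-s)(1+2s)}{1+3s},\\
V(s)=s^2+(1-s^2)(1+s-s^2)^2.
\end{gather*}
The function $m$ increases and $c$ decreases. Hence each of the equations
\begin{equation}\label{roots}
m(s_*)=c(s_*),\qquad m(\hat s)=2c(\hat s)+2^{-1/2}
\end{equation}
has at most one root, and substitution shows that $0.39<s_*<0.40$ and $0.83<\hat s<0.85$. The first equation is equivalent to $3s^4-2s^3-6s^2+1=0$.

\begin{theorem}\label{th_bmo}
The norms of $N$ and of $M$ on $\BMO^d(\rn)$ both equal $\kappa_n$, where
\begin{align*}
\kappa_1&=\Big(\tfrac12V(\hat s)+\tfrac14\big(2^{-1/2}+m(\hat s)\big)^2\Big)^{1/2}=1.1095\ldots,\\
\kappa_2&=\tfrac18\sqrt{91}=1.1924\ldots,\\
\kappa_n&=V(s_*)^{1/2}=1.2048\ldots\qquad\text{for all }n\ge3.
\end{align*}
\end{theorem}

The upper estimates use only one feature of the dyadic lattice, namely that a child is never too small. We prove them in the setting of Slavin and Vasyunin~\cite{sv}, omitting the differentiation property assumed there.

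\begin{definition}
Let $0<\mu(X)<\infty$ and $\alpha\in(0,\frac12]$. An \emph{$\alpha$-tree} on $(X,\mu)$ is a family $\T=\bigcup_{j\ge0}\T_j$, where $\T_0=\{X\}$ and $\T_{j+1}$ is obtained by partitioning each $I\in\T_j$, up to null sets, into measurable \emph{children} of measure at least $\alpha\mu(I)$. The tree formed by $K\in\T$ and its descendants is denoted by $\T(K)$.
\end{definition}

On a tree all averages are taken with respect to $\mu$. The space $\BMO(\T)$ and the operator $N_\T$ are defined as above, with $\T$ in place of $\mathcal D$.

\begin{theorem}\label{th_tree}
Let $\T$ be an $\alpha$-tree, $K\in\T$, $\vf\in L^1(X)$, and $\|\vf\|_{\BMO(\T(K))}\le1$. Put $L=\inf_KN_\T\vf$ and $t=L-\av\vf K$. Write $t=k\tau+t'$ with an integer $k\ge0$ and $0\le t'<\tau$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Let $f\in C^1[0,\infty)$, $f(0)=0$, and let $f'$ be non-negative and concave. Put $g(y)=\int_0^\infty f(y+z)e^{-z}dz$. Then
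$$
\av{f(N_\T\vf-L)}K\le\alpha^k\max\Big\{s^2g\Big(\frac1s-s-t'\Big)\colon\rho\le s\le1,\ \frac1s-s\ge t'\Big\}.
$$
For $t'=0$ the maximum equals $g(0)$.
\item If $p>2$ and $\alpha\le\alpha_0(p)$, then $\av{(N_\T\vf-L)^p}K\le\alpha^{k+1}g_p(\tau)$.
\item If $p>2$, then $\av{(N_\T\vf-L)^p}K\le(1-\alpha)\sum_{j\ge0}\alpha^j(j\tau+1-\rho)^p$.
\item The variance of $N_\T\vf$ on $K$ is at most $\kappa_3^2$. It is at most $\kappa_2^2$ if $\alpha=\frac14$, and at most $\kappa_1^2$ if $\alpha=\frac12$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not determine $C_{n,p}$ exactly when $p>2$ and $n<n_0(p)$. Some restriction on $n$ in Theorem~\ref{th_blo}(ii) is necessary. Indeed, for fixed $n$ and $p\downarrow2$ the quantity $2^{-n}g_p(\tau)$ tends to $2-(1-\rho)^3(1+\rho)<2$, whereas $C_{n,p}^p>2$ by (iii).
\end{remark}

Let us describe the other work closest to ours. The constant $C_{n,1}=1$ is the one in the $L^2$ martingale inequality of Dubins and Schwarz~\cite{ds}. Os\c{e}kowski~\cite{ose} proved sharp integral and tail estimates for the maximum of a BMO martingale with continuous paths. There the exponential distribution is extremal for moments, which accounts for the constant $\Gamma(p+1)$. Theorem~\ref{th_blo} shows that jumps leave this constant intact for $1\le p\le2$ and for no larger $p$. The notion of $\alpha$-concavity, and the dyadic logarithm behind our function $\Psi$, come from~\cite{sv}. On an interval, the logarithm is extremal for integrands with non-negative third derivative~\cite{iosvz}. Testing with the functions $(y-u)_+^2$ is a familiar device in martingale theory; see~\cite{bentkus}. Our optimizers are dyadic versions of the martingales of Dubins and Gilat~\cite{dg}, and they generalize the optimizing sequence of~\cite{osv}. The only result we use without proof is Doob's $L^2$ inequality.

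Section~\ref{upper} presents the special functions and derives Theorem~\ref{th_tree} from their properties. Section~\ref{optimizers} constructs the optimizers and completes the proofs of Theorems~\ref{th_blo} and~\ref{th_bmo}. The properties of the special functions are verified in Section~\ref{verify}. Section~\ref{how} explains where these functions come from.

\section{Bellman majorants, $\alpha$-concavity, and the upper estimates}\label{upper}
In this section $\|\vf\|_{\BMO(\T(K))}\le1$. For $J\in\T(K)$ we write
$$
x_J=\av\vf J,\qquad\sigma_J=\big(\av{\vf^2}J-x_J^2\big)^{1/2},\qquad N_J=N_{\T(J)},\qquad Y_J=N_J\vf-x_J\ge0.
$$

\subsection{Preliminary reductions}\label{prelim}
On $K$, the function $N_\T\vf$ is the maximum of $N_K\vf$ and a constant. Hence $N_\T\vf=\max\{L,N_K\vf\}$ almost everywhere on $K$, that is,
\begin{equation}\label{local}
N_\T\vf-L=(Y_K-t)_+.
\end{equation}
We will therefore estimate $(Y_K-t)_+$ for an arbitrary $t\ge0$. This function decreases in $t$. Its variance does not exceed that of $Y_K$, since $y\mapsto(y-t)_+$ is $1$-Lipschitz.

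If $J$ is a child of $I$ and $\beta=\mu(J)/\mu(I)<1$, then $\sigma_I^2\ge\beta\sigma_J^2+\frac\beta{1-\beta}(x_J-x_I)^2$. Since $\sigma_I\le1$ and $\beta\ge\alpha$, this gives
\begin{equation}\label{jump}
|x_J-x_I|\le\sqrt{(1-\alpha)(\alpha^{-1}-\sigma_J^2)}\le\frac1\rho.
\end{equation}

Call the maximal $J\in\T(K)$ with $x_J>x_K$ the \emph{records} of $K$. The parent of a record has mean at most $x_K$, so $d_J:=x_J-x_K$ also obeys the bounds in~\eqref{jump}. Moreover,
\begin{equation}\label{record}
Y_K=d_J+Y_J\ \text{ on each record }J,\qquad Y_K=0\ \text{ off the records}.
\end{equation}

We say that $\vf$ has \emph{depth} at most $j$ on $K$ if it is constant on each $j$th-generation descendant of $K$. In that case it has depth at most $j-1$ on each record. Replacing an arbitrary $\vf$ by its averages over the $j$th generation does not increase any $\sigma_J$, and the resulting functions $Y_K$ converge to the original one as $j\to\infty$. By Fatou's lemma, it will suffice to prove the estimates~\eqref{diag} and~\eqref{claim} below for functions of finite depth.

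\subsection{$\alpha$-concavity and Bellman induction}
For $x\in\mathbb R$ and $0\le\sigma\le1$, put $\theta=\sqrt{1-\sigma^2}$ and
\begin{equation}\label{W}
W(x,\sigma)=\frac{(x+\rho\theta)_+^2-\alpha(x+\theta/\rho)_+^2}{1-\alpha}.
\end{equation}
In the language of~\cite{sv}, the next lemma says that $W$ is an $\alpha$-concave function of $(x,x^2+\sigma^2)$. We prove it in Section~\ref{verify}.

\begin{lemma}\label{l_W}
For every $I\in\T(K)$ and $u\in\mathbb R$,
$$
\sum_{J\text{ child of }I}\mu(J)\,W(x_J-u,\sigma_J)\le\mu(I)\,W(x_I-u,\sigma_I).
$$
\end{lemma}

Our majorant is an average of translates of $W$:
\begin{align*}
U(x,\sigma)&=(1-\alpha)\sum_{j\ge0}\alpha^jW(x-\rho+j\tau,\sigma),\\
\Psi(x)=U(x,1)&=(1-\alpha)\sum_{j\ge0}\alpha^j(x-\rho+j\tau)_+^2.
\end{align*}
The distribution with masses $(1-\alpha)\alpha^j$ at the points $j\tau-\rho$ has mean $0$ and variance $1$. Hence $x_+^2\le\Psi(x)\le x_+^2+1$, and $\Psi(x)=x^2+1$ for $x\ge\rho$. Also,
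\begin{equation}\label{rec}
\Psi(x)=(1-\alpha)(x-\rho)_+^2+\alpha\Psi(x+\tau).
\end{equation}
In particular, for all integers $k\ge0$,
\begin{equation}\label{period}
\Psi(x-k\tau)=\alpha^k(x^2+1),\qquad\rho\le x\le1/\rho.
\end{equation}
We have $W=x^2-\theta^2$ for $x\ge0$. For all $x$,
$$
\partial_\theta W=\frac2\tau\big((x+\rho\theta)_+-(x+\theta/\rho)_+\big)\in[-2\theta,0].
$$
Therefore
\begin{gather}
U(x,\sigma)=x^2+\sigma^2\qquad\text{for }x\ge\rho,\label{Uquad}\\
0\le\Psi(x)-U(x,\sigma)\le1-\sigma^2\qquad\text{for all }x.\label{Ulip}
\end{gather}

\begin{lemma}\label{l_ind}
If $\mathcal S\subset\T(K)$ is a disjoint family and $u\in\mathbb R$, then
$$
\sum_{J\in\mathcal S}\mu(J)\,U(x_J-u,\sigma_J)\le\mu(K)\,\Psi(x_K-u).
$$
\end{lemma}
\begin{proof}
Since $\Psi$ is increasing, \eqref{rec} gives
$$
(1-\alpha)U(x,\sigma)=\Psi(x+\rho\theta)-\alpha\Psi(x+\rho\theta+\tau\theta)\ge0.
$$
The function $U$ inherits the inequality of Lemma~\ref{l_W}. We may assume that $\mathcal S$ is finite. Apply that inequality generation by generation, starting at $K$ and stopping at the members of $\mathcal S$. Discarding the other terms, which are non-negative, we bound the sum by $\mu(K)U(x_K-u,\sigma_K)$. Now use~\eqref{Ulip}.
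\end{proof}

\subsection{The estimate for $t=0$}
Let $f\in C^1[0,\infty)$ be non-decreasing, convex, and of polynomial growth, with $f(0)=0$. Put $g(y)=\int_0^\infty f(y+z)e^{-z}dz$. Then $g'$ is non-negative and non-decreasing, and
$$
g'=g-f,\qquad g''=g'-f'\le g'.
$$

\begin{lemma}\label{l_diag}
Let $\lambda\ge0$ and suppose that
\begin{equation}\label{cond}
g''(y)\le g'(x)\qquad\text{whenever }\lambda\le x\le y\le x+1/\rho.
\end{equation}
Then
\begin{equation}\label{diag}
\av{f(x+Y_K)}K\le f(x)+g'(x)\sigma_K\qquad\text{for all }x\ge\lambda.
\end{equation}
If $f'$ is concave, then~\eqref{cond} holds with $\lambda=0$.
\end{lemma}
\begin{proof}
We use induction on the depth. If $\sigma:=\sigma_K=0$, there is nothing to prove. Otherwise, take a record $J$ and put $d=d_J\le1/\rho$. The induction hypothesis, the monotonicity of $g'$, and~\eqref{cond} give
\begin{align*}
\av{f(x+d+Y_J)}J-f(x)&\le g(x+d)-g(x)+g'(x)-g'(x+d)(1-\sigma_J)\\
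&\le g'(x)\Big(d+\frac{d^2}2+\sigma_J\Big)\le\frac{g'(x)}{2\sigma}\big((d+\sigma)^2+\sigma_J^2\big).
\end{align*}
In the last step we used $\sigma\le1$ and $2\sigma\sigma_J\le\sigma^2+\sigma_J^2$. The last bracket equals $\av{(\vf-x_K+\sigma)^2}J$. Summing over the records and using~\eqref{record}, we obtain
$$
\av{f(x+Y_K)}K-f(x)\le\frac{g'(x)}{2\sigma}\av{(\vf-x_K+\sigma)^2}K=g'(x)\sigma.
$$
Finally, if $f'$ is concave, then so is $g'$, and $g''(y)\le g''(x)\le g'(x)$ for $y\ge x$.
\end{proof}

\subsection{The decay function}
Let $f\not\equiv0$ be as in Theorem~\ref{th_tree}(i). A non-negative concave function on $[0,\infty)$ is non-decreasing, so Lemma~\ref{l_diag} applies. Also $0<g'\le g$. For $z\ge0$ define $\xi=\xi(z)\ge1$, $a$, and $u$ by
$$
\frac{2\xi}{1+\xi^2}=\frac{g'(z)}{g(z)},\qquad a=\frac{g(z)}{1+\xi^2},\qquad u=z-\xi.
$$
Then $\xi$ is continuous, $\xi(0)=1$, and the parabola $a((y-u)^2+1)$ is tangent to $g$ at $y=z$. The following lemma is proved in Section~\ref{verify}.

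\begin{lemma}\label{l_par}
For every $z\ge0$ we have $u\le-1$ and
$$
f(y)+g'(y)\sigma\le a\big((y-u)^2+\sigma^2\big),\qquad y\ge0,\quad0\le\sigma\le1.
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\textup{\ref{th_tree}(i)}]
Add a constant to $\vf$ so that $x_K=-t$. Then $(Y_K-t)_+=(N_K\vf)_+$. Let $\mathcal R$ be the family of maximal $J\in\T(K)$ with $x_J\ge0$. The function $(N_K\vf)_+$ equals $x_J+Y_J$ on each $J\in\mathcal R$ and vanishes elsewhere. By Lemmas~\ref{l_diag} and~\ref{l_par} and by~\eqref{Uquad},
$$
\av{f(x_J+Y_J)}J\le a\,U(x_J-u,\sigma_J),\qquad J\in\mathcal R.
$$
Lemma~\ref{l_ind} now shows that, for every $z\ge0$,
\begin{equation}\label{family}
\av{f((Y_K-t)_+)}K\le a\,\Psi(-t-u).
\end{equation}
It remains to choose $z$. Since $\xi(z)\ge z+1$, there is a smallest $z_0$ with $\xi(z_0)=1/\rho$, and $z_0\le1/\rho-1<\tau$. On $[0,z_0]$ we have $1\le\xi\le1/\rho$.

Suppose that $t'\le\tau-z_0$. The function $\xi-1/\xi-z$ equals $0$ at $z=0$ and $\tau-z_0$ at $z=z_0$. Choose $z\in[0,z_0]$ where it equals $t'$, and put $s=1/\xi$. Then $z=1/s-s-t'$ and $-t-u=s-k\tau$. By~\eqref{period}, the right-hand side of~\eqref{family} is $\alpha^ka(1+s^2)=\alpha^ks^2g(z)$.

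Suppose that $t'>\tau-z_0$, and choose $z=\tau-t'\in(0,z_0)$. Then $-t-u=\xi-(k+1)\tau$, and the right-hand side of~\eqref{family} is $\alpha^{k+1}g(\tau-t')$. This corresponds to $s=\rho$.

Finally, Lemma~\ref{l_par} with $z=0$ and $\sigma=1$ gives $2g(y)\le g(0)((y+1)^2+1)$. Hence $2s^2g(1/s-s)\le g(0)\big(2-(1-s)^3(1+s)\big)$, and for $t'=0$ the maximum is attained at $s=1$.
\end{proof}

\subsection{Exponents $p>2$}
\begin{proof}[Proof of Theorem~\textup{\ref{th_tree}(iii)}]
For $f(y)=y^2$ and $z=0$, inequality~\eqref{family} reads $\av{(Y_K-t)_+^2}K\le\Psi(1-t)$ for all $t\ge0$. Integrate in $t$, using the identity
$$
y^p=\frac{p(p-1)(p-2)}2\int_0^\infty(y-t)_+^2\,t^{p-3}\,dt,\qquad y\ge0.
$$
This gives the stated bound for $\av{Y_K^p}K$, which suffices by~\eqref{local}.
\end{proof}

The exact estimate needs another majorization, also proved in Section~\ref{verify}.

\begin{lemma}\label{l_big}
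Let $p>2$ and $g=g_p$. There are $\eta\in(0,\frac12]$ and $\alpha_0\in(0,\frac13]$, depending only on $p$, with the following property. If $\alpha\le\alpha_0$ and $\lambda=\eta\tau$, then~\eqref{cond} holds, and there are $A\ge64\lambda^{p-2}$, $B\ge0$, and $u\ge0$ such that
\begin{multline}\label{big}
x^p+g'(x)\sigma+\frac{32\lambda^{p-2}}{\tau^2}\big(x^2(\tau-x)^2+1-\sigma^2\big)\\
\le A\big((x+\rho)^2+\sigma^2\big)+B\,U(x-u,\sigma)
\end{multline}
for $\lambda\le x\le2\tau$ and $0\le\sigma\le1$, with equality at $(x,\sigma)=(\tau,1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\textup{\ref{th_tree}(ii)}]
We may assume that $t=k\tau$ and $x_K=-t$. Let $\mathcal R$ be as above, and let $\mathcal S$ consist of the maximal $J\in\T(K)$ with $x_J>\lambda$. Denote the unions of these families by $R$ and $S$, so that $S\subset R$. By~\eqref{jump}, $x_J\le\lambda+1/\rho\le2\tau$ for $J\in\mathcal S$.

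To control the maximal function off $S$, consider $\Lambda=(\vf+\rho)(1/\rho-\vf)$. We have
$$
\av\Lambda I=x_I(\tau-x_I)+1-\sigma_I^2,\qquad\Lambda\le(\rho+1/\rho)|\vf+\rho|\le2\tau|\vf+\rho|.
$$
Let $h$ equal $\av\Lambda J$ on each $J\in\mathcal S$, $\Lambda$ on $R\setminus S$, and $0$ off $R$. Suppose that $I\in\T(K)$ lies in no member of $\mathcal S$ and that $x_I\ge0$. Then $I\subset R$ and $x_I\le\lambda\le\tau/2$, so $\av hI=\av\Lambda I\ge\tau x_I/2$. Hence
$$
(N_K\vf)_+\le\min\Big\{\lambda,\ \frac2\tau N_K(h_+)\Big\}\qquad\text{on }K\setminus S.
$$
Doob's inequality $\|N_K(h_+)\|_2\le2\|h_+\|_2$ now gives
\begin{align*}
\int_{K\setminus S}(N_K\vf)_+^p\,d\mu&\le\frac{16\lambda^{p-2}}{\tau^2}\int_Kh_+^2\,d\mu\\
&\le A\int_{R\setminus S}(\vf+\rho)^2d\mu+\frac{32\lambda^{p-2}}{\tau^2}\sum_{J\in\mathcal S}\mu(J)\big(x_J^2(\tau-x_J)^2+1-\sigma_J^2\big).
\end{align*}
For $J\in\mathcal S$, Lemma~\ref{l_diag} gives $\av{(N_K\vf)_+^p}J\le x_J^p+g'(x_J)\sigma_J$. Adding these estimates and using~\eqref{big}, we find
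$$
\int_K(N_K\vf)_+^p\,d\mu\le A\int_R(\vf+\rho)^2d\mu+B\sum_{J\in\mathcal S}\mu(J)\,U(x_J-u,\sigma_J).
$$
By~\eqref{Uquad}, the integral on the right is $\sum_{I\in\mathcal R}\mu(I)U(x_I+\rho,\sigma_I)$. Apply Lemma~\ref{l_ind} to both sums, then~\eqref{rec}, and then the case of equality in~\eqref{big}:
\begin{align*}
\av{(N_K\vf)_+^p}K&\le A\Psi(\rho-k\tau)+B\Psi(-u-k\tau)\\
&=\alpha^{k+1}\big(A\Psi(\tau+\rho)+B\Psi(\tau-u)\big)=\alpha^{k+1}g_p(\tau).\qedhere
\end{align*}
\end{proof}

\subsection{The variance}\label{variance}
Let $\zeta$ be an exponential random variable with mean $1$. For $0<s\le1$, let $Z_s$ be distributed as $1/s-s+\zeta$ with probability $s^2$, and equal $0$ otherwise. Its mean is $m(s)$ and its variance is $V(s)$. Put
$$
b(s)=1+\frac{s^2(1-s)}{1+3s}\ge1.
$$
Our last majorization, proved in Section~\ref{verify}, is the following.

\begin{lemma}\label{l_var}
Let $s\in(0,0.85]\cup\{1\}$, $b=b(s)$, and $c=c(s)$. Then $\E(Z_s-c)^2=c^2+b(s^2+1)$ and
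$$
y^2+2(y+1)\sigma\le c^2+b\big((y+c+s)^2+\sigma^2\big),\qquad y\ge0,\quad0\le\sigma\le1.
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\textup{\ref{th_tree}(iv)}]
By~\eqref{local}, it suffices to bound the variance of $Y_K$. With $s,b,c$ as in Lemma~\ref{l_var}, we first claim that
\begin{equation}\label{plane}
\av{(y+Y_K)^2}K\le c^2+b\big((y+c+s)^2+\sigma_K^2\big)\qquad\text{for all }y\ge-c.
\end{equation}
For $y\ge0$, combine Lemma~\ref{l_var} with Lemma~\ref{l_diag} for $f(y)=y^2$. For $-c\le y<0$, normalize $\vf$ so that $x_K=y$, and let $\mathcal R$ be the family of maximal $J$ with $x_J\ge0$. Off its union, $(N_K\vf)^2\le c^2$. For $J\in\mathcal R$, the case already proved gives $\av{(N_K\vf)^2}J\le c^2+b\av{(\vf+c+s)^2}J$. Summation yields~\eqref{plane}.

Take $s=s_*$ and $y=-c$. Since $c=\E Z_s$ by~\eqref{roots}, we get
$$
\av{(Y_K-c)^2}K\le c^2+b(s^2+1)=\E(Z_s-c)^2=V(s_*)=\kappa_3^2.
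$$
This proves the first assertion.

Now let $\alpha=2^{-n}$ with $n\in\{1,2\}$. Take $s=\hat s$ if $n=1$, and $s=1$ if $n=2$. Let $Z^{(n)}$ be distributed as $\tau+Z_s$ with probability $\alpha$, and equal $0$ otherwise. Its mean is $\gamma=\alpha(\tau+m(s))$, and its variance is
$$
\alpha V(s)+\alpha(1-\alpha)(\tau+m(s))^2=\kappa_n^2.
$$
Put $A=(\kappa_n^2-\gamma^2)/(1+\alpha)$, $y_1=\tau-\gamma$, and $\xi=y_1+c+s$. Using~\eqref{roots}, we compute
$$
(A,y_1,\xi)=\big(\tfrac13V(\hat s),\,-c,\,\hat s\big)\ \text{ if }n=1,\qquad
(A,y_1,\xi)=\big(\tfrac{33}{40},\,\tfrac78,\,\tfrac{15}8\big)\ \text{ if }n=2.
$$
In both cases $0<A<1$, $y_1\ge-c$, $\xi\le1/\rho$, and
\begin{equation}\label{match}
c^2+b(\xi^2+1)=\E(y_1+Z_s)^2=\gamma^2+A(1+\alpha^{-1}).
\end{equation}
For $n=1$ the first equality is part of Lemma~\ref{l_var}. For $n=2$ it holds because $c=0$, $b=1$, and $Z_1=\zeta$. The second equality follows from $\kappa_n^2=(1-\alpha)\gamma^2+\alpha\E(y_1+Z_s)^2$.

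We will prove by induction on the depth that
\begin{equation}\label{claim}
\av{(Y_K-\gamma)^2}K\le\gamma^2+A(\alpha+\sigma_K^2).
\end{equation}
This is enough, since the right-hand side is at most $\kappa_n^2$. Depth $0$ is trivial. For a record $J$, consider the quadratic polynomial
$$
h(d)=\av{(d+Y_J-\gamma)^2}J-\gamma^2-A\big((d+\rho)^2+\sigma_J^2\big).
$$
It is convex because $A<1$, and $h(0)\le0$ by the induction hypothesis. Write the square root in~\eqref{jump} as $\tau+r$. Then $r\ge0$ and $\sigma_J^2=1-2r/\rho-r^2/(1-\alpha)$, so
$$
\Delta:=r^2+\frac{2r}\rho+\sigma_J^2-1=-\frac{\alpha r^2}{1-\alpha}\le0.
$$
Apply~\eqref{plane} on $J$ with $y=y_1+r$. By~\eqref{match} and $\xi\le1/\rho$,
$$
\av{(\tau+r+Y_J-\gamma)^2}J\le\gamma^2+A(1+\alpha^{-1})+b\Delta.
$$
Since $(\tau+r+\rho)^2+\sigma_J^2=1+\alpha^{-1}+\Delta$, this means that $h(\tau+r)\le(b-A)\Delta\le0$. As $0<d_J\le\tau+r$, convexity gives $h(d_J)\le0$. Summing over the records and using~\eqref{record}, we conclude that
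$$
\av{(Y_K-\gamma)^2}K-\gamma^2\le A\av{(\vf-x_K+\rho)^2}K=A(\alpha+\sigma_K^2).\qedhere
$$
\end{proof}

\section{The converse inequalities and optimizers}\label{optimizers}
In this section $\alpha=2^{-n}$ and $Q$ is a dyadic cube. We first arrange subcubes so that their density never exceeds a given level.

\begin{lemma}\label{l_set}
Let $\alpha\le\gamma<1$. There is a disjoint family of dyadic subcubes of $Q$ whose union $E$ satisfies $|E|=\gamma|Q|$, and such that $|E\cap I|\le\gamma|I|$ for each dyadic $I\subset Q$ contained in no member of the family.
\end{lemma}
\begin{proof}
Call $\beta\in[0,\gamma]$ attainable if there is a family with the second property and with $|E|=\beta|Q|$. The empty family shows that $0$ is attainable. Suppose that $\beta$ is attainable. Then so is $\omega\beta$ for $0\le\omega\le1$: choose disjoint dyadic cubes of total measure $\omega|Q|$ and put a rescaled copy of the family in each. The number $\alpha+(1-\alpha)\beta$ is also attainable, provided it is at most $\gamma$: take one child of $Q$ as a member and put copies in the other children. By induction, all numbers up to $\min\{\gamma,1-(1-\alpha)^j\}$ are attainable, for every $j$.
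\end{proof}

Take an eventually constant sequence $s_1,s_2,\ldots$ in $[\rho,1)$, and put $y_k=\sum_{j=1}^k(1/s_j-s_j)$. Let $\mathcal E_0=\{Q\}$. Obtain $\mathcal E_k$ by applying Lemma~\ref{l_set} with $\gamma=s_k^2$ in every cube of $\mathcal E_{k-1}$. The union $E_k$ of $\mathcal E_k$ has measure $(s_1\cdots s_k)^2|Q|$. Define
$$
\vf=y_k-s_{k+1}\quad\text{on }E_k\setminus E_{k+1},\qquad k\ge0.
$$

\begin{lemma}\label{l_opt}
We have $\vf\ge-1$, $\av\vf Q=0$, $\|\vf\|_{\BMO^d(Q)}=1$, and $Y_Q=y_k$ on $E_k\setminus E_{k+1}$.
\end{lemma}
\begin{proof}
With $s=s_{k+1}$,
$$
(y_k,\,y_k^2+1)=(1-s^2)\big(y_k-s,\,(y_k-s)^2\big)+s^2\big(y_{k+1},\,y_{k+1}^2+1\big).
$$
Iterate this identity. Since $|E_j|\,y_j^2\to0$, we see that $\vf$ has mean $y_k$ and variance $1$ on each cube of $\mathcal E_k$.

Given a dyadic $I\subset Q$, let $k$ be the largest index such that $I$ lies in a cube of $\mathcal E_k$, and let $s=s_{k+1}$. Then $I\cap E_{k+1}$ is a union of cubes of $\mathcal E_{k+1}$, and its relative measure $\beta$ in $I$ is at most $s^2$. Therefore
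$$
x_I=y_k-s+\frac\beta s\le y_k,\qquad\sigma_I^2=\beta+\frac{\beta(1-\beta)}{s^2}\le1.
$$
All the claims follow.
\end{proof}

Extend $\vf$ by a constant $t\ge0$ outside $Q$. Then $N\vf=\max\{t,Y_Q\}$ on $Q$, so that $L=t$ and $L-\av\vf Q=t$. If $t=0$, then also $\|\vf\|_{\BMO^d(\rn)}=1$. Since $M(\vf+1)=N\vf+1$, every lower bound obtained from these functions holds for $M$ as well.

Fix $s_1,\dots,s_j$, and let all later terms equal $r$. On $E_j$, the function $Y_Q-y_j$ is then distributed as
$$
\Big(\frac1r-r\Big)\Big\lfloor\frac\zeta{\log r^{-2}}\Big\rfloor,
$$
which tends to $\zeta$ in every $L^p$, $p<\infty$, as $r\uparrow1$. We call the resulting family of functions the \emph{optimizer with initial steps} $(s_1,\dots,s_j)$. An initial step equal to $1$ is allowed and is simply omitted.

\begin{proof}[Proof of Theorem~\textup{\ref{th_blo}}]
For $N$, the upper bounds follow from Theorem~\ref{th_tree}, whose proof applies to $N\vf-L=(Y_Q-t)_+$. In (iii) we also use Minkowski's inequality. They pass to $M$ because taking absolute values does not increase variances.

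Let $\rho\le s\le1$ and $0\le t\le1/s-s$. The optimizer whose initial steps are $k$ copies of $\rho$ followed by $s$ gives, for every $p\ge1$,
$$
\Phi_{n,p}(k\tau+t)\ge\alpha^ks^2g_p(1/s-s-t).
$$
For $k=t=0$ it also gives $C_{n,p}^p\ge s^2g_p(1/s-s)$. This proves (i). The choice $s=\rho$, $t=0$ proves (ii).

The constant sequence $s_j=\rho$ gives the lower bound in the display in (iii). For the strict inequality, put $s=e^{-w}$ and $d=1/s-s=2\sinh w$. Since $p>2$, as $w\downarrow0$ we have
$$
s^2g_p(d)=e^{d-2w}\Big(\Gamma(p+1)-\int_0^dy^pe^{-y}dy\Big)=\Gamma(p+1)\Big(1+\frac{w^3}3+o(w^3)\Big).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th_bmo}}]
The upper bounds follow in the same way from Theorem~\ref{th_tree}(iv). For the lower bounds, use the initial steps $(\rho,\hat s)$ if $n=1$, $(\rho)$ if $n=2$, and $(s_*)$ if $n\ge3$. These are permitted because $\hat s>2^{-1/2}$ and $s_*>2^{-3/2}$. The first two moments of $Y_Q$ tend to those of $Z^{(1)}$, $Z^{(2)}$, and $Z_{s_*}$, respectively. By Section~\ref{variance}, the variance tends to $\kappa_n^2$.
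\end{proof}

\section{$W$ is $\alpha$-concave, and the three majorizations}\label{verify}

\subsection{The proof of Lemma~\ref{l_W}}
Put $v=x+\rho\theta$ and $w=x+\theta/\rho\ge v$. Since $v^2-\alpha w^2=(1-\alpha)(x^2-\theta^2)$,
\begin{equation}\label{Wle}
x^2+\sigma^2-1-W(x,\sigma)=\frac{v_-^2-\alpha w_-^2}{1-\alpha}\ge0,
\end{equation}
with equality when $v\ge0$. Let $v_J,w_J$ correspond to $(x_J,\sigma_J)$. For the children $J$ of $I$, let $\beta_J=\mu(J)/\mu(I)\ge\alpha$. We must show that the $C^1$ function
$$
D(u)=(v_I-u)_+^2-\alpha(w_I-u)_+^2-\sum_J\beta_J(v_J-u)_+^2+\alpha\sum_J\beta_J(w_J-u)_+^2
$$
is non-negative. Let $u_0$ be the largest of $w_I$ and the numbers $v_J$.

If $u\le v_I$, then~\eqref{Wle} is an equality at $(x_I-u,\sigma_I)$. Since
$$
\sum_J\beta_J\big((x_J-u)^2+\sigma_J^2\big)=(x_I-u)^2+\sigma_I^2,
$$
applying~\eqref{Wle} to the children gives $D(u)\ge0$.

If $u\ge u_0$, all the negative terms vanish, and again $D(u)\ge0$.

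On $(v_I,u_0)$ the first term vanishes, and the last sum contributes at most $2\alpha$ to $D''$. The negative term that defines $u_0$ contributes at most $-2\alpha$, and the remaining terms are concave. So $D$ is concave on $[v_I,u_0]$. Being non-negative at both endpoints, it is non-negative throughout.\qed

\subsection{The proof of Lemma~\ref{l_par}}
Put $q(y)=(y+1)^2+1$. The function $g''$ is non-increasing, and $g(0)=g'(0)\ge g''(0)$. Taylor's formula therefore gives $2g\ge qg''$. Hence $q'g-qg'$, which vanishes at $0$, is non-decreasing, and so
$$
\frac{g'(y)}{g(y)}\le\frac{2(y+1)}{1+(y+1)^2},\qquad\frac{g(y)}{q(y)}\le\frac{g(0)}2.
$$
The first inequality gives $\xi\ge z+1$, that is, $u\le-1$. The second then gives $2a\le g(0)\le g'(y)$ for all $y\ge0$. Thus $g'(y)(1-\sigma)\ge a(1-\sigma^2)$, and it suffices to consider $\sigma=1$. In other words, we must show that
$$
h(y)=g(y)-a\big((y-u)^2+1\big)\le0,\qquad y\ge0.
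$$
For $z=0$ this is the inequality $2g\le g(0)q$ just proved. Let $z>0$. Then $h(z)=h'(z)=0$, the function $h'$ is concave, and $h'(0)-h(0)=a(u+1)^2\ge0$. If $h(0)$ were positive, then $h'$ would be non-negative on $[0,z]$, contradicting $h(z)=0$. Hence $h(0)\le0$. Finally, the function
$$
\frac{h(y)}{(y-z)^2}=\int_0^1(1-r)\,h''\big(z+r(y-z)\big)\,dr
$$
is non-increasing in $y$ and non-positive at $y=0$.\qed

\subsection{The proof of Lemma~\ref{l_big}}
We begin with the scaling limit of~\eqref{big}. Fix $\delta\in(0,1)$ so small that
$$
B_0:=\frac{p-2}{2\delta(1-\delta)}\ge p(p-1)2^{p-3},\qquad A_0:=1-B_0\delta^2>0,
$$
and let
$$
H(z)=A_0z^2+B_0(z-1+\delta)_+^2-z^p.
$$
Then $H(1)=H'(1)=0$ and $H''\ge2A_0$ on $(1-\delta,2]$. So $H(z)\ge A_0(1-z)^2$ on $[1-\delta,2]$. On $(0,1-\delta]$ the ratio $H(z)/z^2$ decreases, and it is positive at the right endpoint. Hence there is $\nu>0$ such that
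$$
H(z)\ge2\nu z^2(1-z)^2,\qquad0\le z\le2.
$$
Fix $\eta\in(0,\frac12]$ with $32\eta^{p-2}\le\nu$ and $64\eta^{p-2}<A_0$. From now on $\alpha\to0$, so that $\tau\to\infty$. All implied constants depend only on $p$.

If $\lambda\le x\le y\le x+1/\rho$, then $y=O(x)$ and $g''(y)=O(x^{p-2})$, while $g'(x)\ge px^{p-1}$. Thus~\eqref{cond} holds for small $\alpha$.

Put $u=(1-\delta)\tau$ and
$$
H_\alpha(z)=A_\alpha\frac{(\tau z+\rho)^2+1}{\tau^2}+B_\alpha\frac{\Psi(\tau z-u)}{\tau^2}-\frac{g(\tau z)}{\tau^p}.
$$
The three fractions tend to $z^2$, $(z-1+\delta)_+^2$, and $z^p$, uniformly on $[0,2]$ and in $C^2[1-\frac\delta2,2]$. For the middle one, this follows from $x_+^2\le\Psi(x)\le x_+^2+1$ and from $\Psi(x)=x^2+1$ for $x\ge\rho$. Define $A_\alpha,B_\alpha$ by the linear system $H_\alpha(1)=H_\alpha'(1)=0$. Its determinant tends to $2\delta(1-\delta)\ne0$, so $(A_\alpha,B_\alpha)\to(A_0,B_0)$. By Taylor's formula at $1$, the ratio $H_\alpha(z)/(1-z)^2$ tends uniformly to $H(z)/(1-z)^2$. Therefore, for small $\alpha$,
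$$
H_\alpha(z)\ge\nu z^2(1-z)^2\ge32\eta^{p-2}z^2(1-z)^2,\qquad\eta\le z\le2.
$$
Put $A=A_\alpha\tau^{p-2}$, $B=B_\alpha\tau^{p-2}$, and $x=\tau z$. The last display becomes~\eqref{big} for $\sigma=1$, with equality at $x=\tau$. For small $\alpha$ we also have $A\ge64\lambda^{p-2}$ and $B\ge0$.

Now replace $1$ by a smaller $\sigma$. By~\eqref{Ulip}, the right-hand side of~\eqref{big} decreases by at most $(A+B)(1-\sigma^2)$. The left-hand side decreases by at least
$$
\Big(\frac p2\lambda^{p-1}-\frac{32\lambda^{p-2}}{\tau^2}\Big)(1-\sigma^2).
$$
Since $A+B=O(\tau^{p-2})$ and $\lambda=\eta\tau$, inequality~\eqref{big} persists for small $\alpha$.\qed

\subsection{The proof of Lemma~\ref{l_var}}
Put $\epsilon=s(1-s)/(1+3s)$, $\omega=\sqrt{s\epsilon}$, and $y_*=1/s-s-c$. Then
$$
c+s=1-\epsilon,\qquad b=1+\omega^2,\qquad c^2-\epsilon^2=\epsilon\Big(\frac1s-s\Big),\qquad y_*=\frac{1-s}s+\epsilon.
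$$
Expanding and using these relations, we find
\begin{multline}\label{square}
c^2+b\big((y+c+s)^2+\sigma^2\big)-y^2-2(y+1)\sigma\\
=\omega^2(y_*-y)^2+b(1-\sigma)^2-2(\omega^2-y)(1-\sigma).
\end{multline}
At $(y,\sigma)=(y_*,1)$ this gives $(y_*+1)^2+1=c^2+b(s^{-2}+1)$. Hence
$$
\E(Z_s-c)^2=(1-s^2)c^2+s^2\big((y_*+1)^2+1\big)=c^2+b(s^2+1).
$$

The right-hand side of~\eqref{square} is non-negative when $y\ge\omega^2$. This covers the case $s=1$. Let $s\le0.85$ and $0\le y<\omega^2$. The concave function $(1-s)(1+3s)-s^4$ is positive at $0$ and at $0.85$, and hence in between. It follows that $\omega\le(1-s)/s\le y_*$. Since also $\omega\le1$,
$$
\omega^2-y\le\omega(\omega-y)\le\omega(y_*-y).
$$
Thus the right-hand side of~\eqref{square} is at least $\big(\omega(y_*-y)-(1-\sigma)\big)^2\ge0$.\qed

\section{How to find the function $W$ and the constants}\label{how}
This section is motivation only; the proofs do not depend on it.

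Suppose that an $\alpha$-concave function $F(x,\sigma)$ has prescribed values $\psi(x)=F(x,1)$. Merge a set with parameters $(x,\sigma)$ and weight $1-\alpha$ with a set with parameters $(x+\theta/\rho,1)$ and weight $\alpha$. The union has parameters $(x+\rho\theta,1)$. This is the configuration in the third condition of~\cite[Lemma~2.5]{sv}, and it forces
$$
F(x,\sigma)\le\frac{\psi(x+\rho\theta)-\alpha\psi(x+\theta/\rho)}{1-\alpha}.
$$
In~\cite{osv} the boundary values are extended by the smallest locally concave function, which requires constructing a foliation. Our estimates need to be exact only for $\sigma=1$, so we take the largest extension that the last inequality allows. It depends linearly on $\psi$. Hence the single case $\psi(x)=x_+^2$, which is~\eqref{W}, covers all positive combinations of its translates, including $\Psi$.

The constants come from comparing the steps of Section~\ref{optimizers}. A step with parameter $s$ raises the maximal function by $1/s-s$ on a portion $s^2$ of the cube. When $t=0$, infinitesimal steps are best for $1\le p\le2$. For $p>2$ and large $n$, it is best to begin with the longest step available. For the variance, the best first step is $s_*$, which the lattice permits exactly when $2^{-n/2}\le s_*$. This is why $\kappa_n$ stops changing at $n=3$.

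\end{document}
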